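\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\lb}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\wt}{\widetilde}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Basor-Tracy formula]{The Basor-Tracy formula for Toeplitz
determinants by analytic continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Basor-Tracy asymptotic formula, first established
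by Deift, Its and Krasovsky, for Toeplitz determinants with arbitrary
integrable Fisher-Hartwig singularities. For small exponents, the
Geronimo-Case-Borodin-Okounkov identity yields an expansion to all orders. The
two-constants theorem carries this expansion to all exponents, and periodicity
in the jump parameters identifies its terms. The proof uses neither
Riemann-Hilbert analysis nor Ehrhardt's theorem, which comes out as a special
case.
\end{abstract}

\maketitle

\section{Introduction}

For an integrable function $f$ on the unit circle, write
\[
D_n(f)=\det(f_{l-l'})_{l,l'=0}^{n-1},\qquad
f_l=\frac1{2\pi}\int_0^{2\pi}f(e^{it})e^{-ilt}dt .
\]
Our subject is the large $n$ behavior of $D_n(f)$ for the Fisher-Hartwig symbols
\begin{equation}\label{symbol}
f(z)=e^{V(z)}\prod_{j=1}^m(1-z/z_j)^{a_j}(1-z_j/z)^{b_j},\qquad
a_j=\al_j+\bt_j,\quad b_j=\al_j-\bt_j .
\end{equation}
The points $z_j=e^{i\theta_j}$ are distinct, the powers are principal, and
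$\lb=(\al,\bt)$ ranges over
\[
\Omega=\{(\al,\bt)\in\mathbb C^m\times\mathbb C^m:\ \Re\al_j>-1/2,\ j=1,\dots,m\}.
\]
At $z=z_je^{it}$, $0<t<2\pi$, the $j$th factor in \eqref{symbol} equals
$|z-z_j|^{2\al_j}e^{i\bt_j(t-\pi)}$. Hence \eqref{symbol} is the symbol of
\cite{DIK}, except that we do not list the point $z=1$ when it is regular. (If
there are no singularities, take $m=1$ and $\lb=0$.) We split $V=V_0+V_++V_-$,
where $V_\pm(z)=\sum_{l\ge1}V_{\pm l}z^{\pm l}$, and put
\begin{gather}
E(\lb)=\exp\Big\{\sum_{l\ge1}lV_lV_{-l}
-\sum_j\big(b_jV_+(z_j)+a_jV_-(z_j)\big)\Big\}
\prod_{j\ne j'}(1-z_{j'}/z_j)^{-a_jb_{j'}},\label{E}\\
\si(\lb)=\sum_j(\al_j^2-\bt_j^2),\qquad
\cG(\lb)=\prod_j\frac{G(1+a_j)G(1+b_j)}{G(1+a_j+b_j)},\notag\\
\cR_n(\lb)=e^{nV_0}n^{\si(\lb)}E(\lb)\cG(\lb),\notag
\end{gather}
with $G$ the Barnes function. If $0\le\theta_j<\theta_{j'}<2\pi$, the two
factors of \eqref{E} that belong to this pair of points multiply to
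\[
|z_j-z_{j'}|^{2(\bt_j\bt_{j'}-\al_j\al_{j'})}
e^{i(\theta_{j'}-\theta_j-\pi)(\al_j\bt_{j'}-\al_{j'}\bt_j)},
\]
so $\cR_n$ is the usual Fisher-Hartwig expression, as written in
\cite[Theorem 1.1]{DIK}.

Asymptotics of the form $D_n(f)\sim\mathrm{const}\cdot e^{nV_0}n^\si$ were
proposed by Fisher and Hartwig \cite{FH}. The relation $D_n(f)\sim\cR_n(\lb)$
was proved in various ranges of $\lb$ by Widom \cite{W}, Basor \cite{B}, and
B\"ottcher and Silbermann \cite{BS}. Ehrhardt \cite{Ehr} obtained it for
$V\in C^\infty$ whenever $\max|\Re\bt_j-\Re\bt_{j'}|<1$ and $\cG(\lb)\neq0$.

The relation cannot hold throughout $\Omega$, because $D_n$ has a periodicity
which $\cR_n$ lacks. Let
\[
\cL=\{k\in\mathbb Z^m:\ k_1+\dots+k_m=0\},\qquad \lb+k=(\al,\bt+k).
\]
Passing from $\lb$ to $\lb+k$ multiplies $f$ by
$\prod_j(-z/z_j)^{k_j}=e^{-ik\cdot\theta}$. Thus, writing
$D_n(f)=D_n(\lb,\theta)$,
\begin{equation}\label{period}
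D_n(\lb,\theta)=e^{ink\cdot\theta}D_n(\lb+k,\theta),\qquad k\in\cL .
\end{equation}
Let $\cM$ be the finite set of those $k\in\cL$ which minimize
$\sum_j(\Re\bt_j+k_j)^2$. These are also the $k$ at which $\Re\si(\lb+k)$
attains its maximum, which we denote by $\si_*$. The set $\cM$ is called
{\it non-degenerate} if none of the numbers $\al_j\pm(\bt_j+k_j)$, $k\in\cM$, is
a negative integer, that is, if $\cG(\lb+k)\ne0$ for all $k\in\cM$. Finally, let
\[
s_0=1+\sum_j\big[(\Im\al_j)^2+(\Re\bt_j+k_j)^2\big],\qquad k\in\cM .
\]

\begin{theorem}\label{main}
Let $f$ be given by \eqref{symbol} with $\lb\in\Omega$. Let $V\in C^\infty$ or,
more generally, let $\sum_l|l|^s|V_l|<\infty$ for some $s>s_0$. Then there is an
$\eta>0$ such that, as $n\to\infty$,
\begin{equation}\label{BT0}
D_n(f)=\sum_{k\in\cM}e^{ink\cdot\theta}\,\cR_n(\lb+k)
+O\big(e^{n\Re V_0}n^{\si_*-\eta}\big).
\end{equation}
In particular, if $\cM$ is non-degenerate,
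\begin{equation}\label{BT}
D_n(f)=\sum_{k\in\cM}\Big(\prod_jz_j^{k_j}\Big)^n\cR_n(\lb+k)(1+o(1)).
\end{equation}
\end{theorem}

\begin{remark}
Formula \eqref{BT} is the conjecture of Basor and Tracy \cite{BT} and the main
theorem of Deift, Its and Krasovsky \cite{DIK}. Their proof starts from
Ehrhardt's theorem, of which they gave a second proof in \cite{DIK2}. To this it
adds a Riemann-Hilbert analysis of the polynomials orthogonal with weight $f$,
with confluent hypergeometric parametrices, and a formula of Christoffel type.
Here the only facts about Toeplitz determinants that we assume are the three
exact identities stated in Section \ref{identities}.
\end{remark}

\begin{remark}
The finite smoothness conditions of \cite{DIK,DIK2} imply $s>s_0$, so those
versions of the theorem are included.
\end{remark}

Theorem \ref{main} will be read off from an expansion to all orders. Fix $M>0$
and $0<\ep<1$. Throughout the paper,
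\[
p=n^{1-\ep},\qquad
\cV_n=\Big\{V=\sum_{0<|l|\le p}V_lz^l:\ \sum|lV_l|\le M\Big\},
\qquad |k|^2=\sum_jk_j^2 .
\]

\begin{theorem}\label{full}
Fix the points $z_j$. To each trigonometric polynomial $V$ with $V_0=0$ there
correspond holomorphic functions $c_0=E\cG,\,c_1,\,c_2,\dots$ on $\Omega$ with
the following properties. Let $K\subset\Omega$ be compact and $B>0$. Then,
uniformly for $\lb\in K$ and $V\in\cV_n$, we have $c_q(\lb)=O(p^q)$ for each $q$
and, for each sufficiently large $N$,
\begin{equation}\label{expansion}
D_n(f)=\sum_{\substack{k\in\cL,\ q\ge0\\ |k|^2+q<N}}
e^{ink\cdot\theta}\,n^{\si(\lb+k)-q}\,c_q(\lb+k)+O(n^{-B}).
\end{equation}
\end{theorem}

\begin{remark}
A periodic structure of this kind was conjectured by Kozlowski \cite{Koz}. See
\cite{IAC} for the sine kernel analogue and further references, and \cite{GL}
for similar Fourier series representing isomonodromic tau functions.
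\end{remark}

The only asymptotic computation in the proof takes place on the small set
\[
\Lambda=\{\lb:\ \al_j\in[-\tfrac1{10},0],\ \ \bt_j\in i[0,\tfrac1{10}],\ \
j=1,\dots,m\},
\]
where a Neumann series converges (Section \ref{small}). It shows that an
expansion to all orders exists there, and it gives the first coefficient. An
error which is $O(n^{-N})$ on $\Lambda$ and polynomially bounded on $\Omega$ is
small on $\Omega$ as well, once $N$ is large (Section \ref{prelim}). It remains
to continue the coefficients from $\Lambda$ to $\Omega$. We do this in Section
\ref{general}, without computing them, by averaging $D_n$ over the positions of
the singularities. The average has the single-term asymptotics $\cR_n(\lb)$ for
{\it every} $\lb$ with $\cG(\lb)\ne0$, and by \eqref{period} its translates give
all the Fourier modes of $D_n$.

\begin{example}
Let $m=2$, $V=0$, $\al=0$, $\bt=(1/2,-1/2)$. Then $\cM=\{(0,0),(-1,1)\}$ and
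\[
D_n(f)=\frac{G(1/2)^2G(3/2)^2}{(n|z_1-z_2|)^{1/2}}
\big(1+e^{in(\theta_2-\theta_1)}+o(1)\big).
\]
For $z_2=-z_1$ this is the example of \cite{BT}. Averaging over $\theta_2$ on a
scale between $1/n$ and $1$ removes the oscillating term and leaves
$\cR_n(\lb)$.
\end{example}

Several ingredients are borrowed. The device of regularizing the symbol,
applying the identity \eqref{BO}, and passing to the limit in a quotient of
Fredholm determinants with kernels of Cauchy type is due to Basor and Widom
\cite{BW2}, who used it to compare Toeplitz and Wiener-Hopf determinants with
one singularity. Separation of singularities is the theme of Basor's
localization theorem \cite{B2}. The truncation of $V$ in Section \ref{smooth}
follows \cite{DIK}. Continuation in the exponents has been used since \cite{W};
for later instances see \cite{DIK2,CMNN}. In its usual form it rests on Vitali's
theorem and requires a bound of the exact order of $D_n$. Working to all orders
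is what allows us to use a crude bound instead.

\section{A polynomial bound. Continuation of asymptotic series}\label{prelim}

From now on $\Theta\subset\mathbb R^m$ is a closed ball of values of $\theta$ on
which the $z_j$ remain distinct, and $c$ denotes various positive constants.

\subsection{Three identities}\label{identities}
The first is Heine's formula,
\begin{equation}\label{Heine}
D_n(F)=\frac1{(2\pi)^nn!}\int_{[0,2\pi]^n}
\prod_{l<l'}|e^{it_l}-e^{it_{l'}}|^2\prod_{l=1}^nF(e^{it_l})\,dt_l .
\end{equation}

The second is due to Geronimo and Case \cite{GC} and to Borodin and Okounkov
\cite{BO}; short proofs are in \cite{BW1}. Let $L$ be analytic near the unit
circle, with $L_0=0$, and put $\phi=e^{L_--L_+}$, $\psi=1/\phi$. Then
\begin{equation}\label{BO}
D_n(e^L)=\exp\Big(\sum_{l\ge1}lL_lL_{-l}\Big)\det(I-H\wt H),
\end{equation}
where $H=(\phi_{n+l+l'+1})_{l,l'\ge0}$ and
$\wt H=(\psi_{-n-l-l'-1})_{l,l'\ge0}$ act on $\ell^2$. If $L$ is real on the
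circle, then $|\phi|=1$ there, so that $\wt H=H^*$, $\|H\|\le1$, and
\begin{equation}\label{Szego}
D_n(e^L)\le\exp\sum_{l\ge1}l|L_l|^2 .
\end{equation}
We will apply \eqref{BO} and \eqref{Szego} with the help of the regularized symbol
\[
f^{(\de)}(z)=e^{V(z)}\prod_j(1-e^{-\de}z/z_j)^{a_j}(1-e^{-\de}z_j/z)^{b_j},
\qquad\de>0 .
\]

The third is the evaluation \cite{BS} (elementary derivations are in \cite{BoW})
\[
D_n\big((1-z)^a(1-1/z)^b\big)
=\prod_{l=1}^{n}\frac{\Gamma(l)\Gamma(l+a+b)}{\Gamma(l+a)\Gamma(l+b)},
\qquad\Re a,\ \Re b>-1/2 .
\]
Together with Stirling's formula for $G$, it gives
\begin{equation}\label{pure}
\lim_{n\to\infty}n^{-ab}D_n\big((1-z)^a(1-1/z)^b\big)
=\frac{G(1+a)G(1+b)}{G(1+a+b)} .
\end{equation}

\subsection{The polynomial bound}

\begin{lemma}\label{bound}
For each compact $K\subset\Omega$ there is a $\nu$ such that $D_n(f)=O(n^\nu)$
uniformly for $\lb\in K$, $\theta\in\Theta$, $V\in\cV_n$.
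\end{lemma}

\begin{proof}
Take $\de=1/n$. Choose $\gamma\in(0,1)$ with $2\Re\al_j\ge-\gamma$ on $K$, and
conjugate exponents $r,r'$ with $1<r<1/\gamma$. By \eqref{Heine} and H\"older's
inequality,
\[
|D_n(f)|\le D_n\big(|f^{(\de)}|^{r'}\big)^{1/r'}
D_n\big(|f/f^{(\de)}|^r\big)^{1/r}.
\]
The function $L=\ln|f^{(\de)}|$ has $L_0=0$ and
$|L_l|\le|V_l|+|V_{-l}|+ce^{-l/n}/l$ for $l\ge1$. Hence
$\sum l|L_l|^2=O(\ln n)$, and the first factor is polynomially bounded by
\eqref{Szego}.

For the second factor put $d=\min_j|z-z_j|$. On the unit circle,
\[
|f/f^{(\de)}|\le1+\frac c{nd}\quad\text{if } d\ge\frac2n,\qquad\quad
|f/f^{(\de)}|\le\frac c{(nd)^{\gamma}}\quad\text{if } d<\frac2n .
\]
So the mean of $|f/f^{(\de)}|^r$ is at most $1+c\ln n/n$. The determinant of a
positive definite matrix is at most the product of its diagonal entries, whence
$D_n(|f/f^{(\de)}|^r)\le(1+c\ln n/n)^n\le n^c$.
\end{proof}

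\subsection{Continuation from $\Lambda$ to $\Omega$}
As $\Lambda$ is a product of segments, a holomorphic function on a domain
containing $\Lambda$ is determined by its values there. We need this in
quantitative form. Write $\|F\|_K=\sup_K|F|$.

\begin{lemma}\label{two}
For each compact $K\subset\Omega$ there are a compact $K'\subset\Omega$ and an
$\omega\in(0,1)$ such that
$\|F\|_K\le\|F\|_\Lambda^{\omega}\,\|F\|_{K'}^{1-\omega}$ for all $F$
holomorphic in $\Omega$.
\end{lemma}

\begin{proof}
Let $K'\subset\Omega$ be a closed polydisc with $K\cup\Lambda$ in its interior,
and normalize $F$ so that $\|F\|_{K'}=1$. Suppose that a function of one
variable is holomorphic and bounded by $1$ in a disc, and bounded by $\xi\le1$
on a segment inside the disc. By the two-constants theorem
\cite[Section 4.3]{R} it is bounded by $\xi^{\omega(x)}$ at the point $x$, where
$\omega(x)$ is the harmonic measure of the segment in the slit disc (equal to
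$1$ on the segment). This measure has a positive lower bound on compact subsets
of the disc. Apply this to each of the $2m$ variables in turn.
\end{proof}

\begin{lemma}\label{cont}
Let $F_n$ be holomorphic in $\Omega$ and, on each compact set, bounded by a
power of $n$. Suppose that, uniformly on $\Lambda$, there is an asymptotic
expansion $F_n\sim\sum_{q\ge0}c_qn^{-q}$ with bounded coefficients. Then the
$c_q$ extend holomorphically to $\Omega$, and the expansion holds locally
uniformly in $\Omega$.
\end{lemma}

\begin{proof}
We use Richardson extrapolation. Let $K\subset\Omega$ be a closed polydisc with
$\Lambda$ in its interior, take $K'$ and $\omega$ from Lemma \ref{two}, and let
$F_n=O(n^\nu)$ on $K'$, with $\nu\ge0$. Given $N$, solve the Vandermonde system
$\sum_{r=1}^N\gamma_rr^{-q}=\de_{q0}$, $0\le q<N$. Then
$\wt F_n=\sum_r\gamma_rF_{rn}$ equals $c_0+O(n^{-N})$ on $\Lambda$ and is
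$O(n^\nu)$ on $K'$. Therefore
\begin{equation}\label{gain}
\|\wt F_{n+1}-\wt F_n\|_K=O(n^{\nu-\omega N}).
\end{equation}
For large $N$ this is summable, so $\wt F_n$ converges uniformly on $K$, and the
limit extends $c_0$. As $K$ exhausts $\Omega$, these extensions agree. Now
$n(F_n-c_0)$ satisfies the hypotheses of the lemma, so by induction every $c_q$
extends. Finally, $F_n-\sum_{q<N}c_qn^{-q}$ is $O(n^{-N})$ on $\Lambda$ and
$O(n^\nu)$ on $K'$. It therefore obeys the bound in \eqref{gain}, in which $N$
is arbitrary.
\end{proof}

\section{Asymptotic analysis for small exponents}\label{small}

The coefficients of the expansion will involve the numbers
\[
u_{jr}=\Big(z\frac d{dz}\Big)^r(V_--V_+)\Big|_{z=z_j},\qquad r\ge1 .
\]
Give $u_{jr}$ the weight $r$, and let $\mathcal P_q$ be the finite-dimensional
space of polynomials in the $u_{jr}$ of weighted degree at most $q$. For
$V\in\cV_n$ we have $u_{jr}=O(p^r)$, so each element of $\mathcal P_q$ is
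$O(p^q)$.

\begin{proposition}\label{local}
For every integer $N>1/\ep$, uniformly for $\lb\in\Lambda$, $\theta\in\Theta$,
$V\in\cV_n$,
\begin{equation}\label{smallexp}
n^{-\si(\lb)}D_n(f)=\sum_{q=0}^{N-1}\sum_{k\in\cL}
c_{k,q}\,e^{ink\cdot\theta}n^{-2k\cdot\bt-q}+O(n^{1-\ep N}).
\end{equation}
For each $q$ the inner sum runs over a fixed finite set. The coefficients
$c_{k,q}$ depend only on $\lb,\theta,V$, and for fixed $V$ they and all their
$\theta$-derivatives are bounded on $\Lambda\times\Theta$. Moreover
$c_{0,0}=E\cG$, and $c_{0,q}/E\in\mathcal P_q$ for fixed $\lb,\theta$.
\end{proposition}

We prove this in three steps. Put
\[
h=1/n,\qquad \de=h\tau,\qquad 0<\tau\le1 .
\]
In this section $n$ is large, and all $O$-estimates are uniform in $\tau$ as
well as in $\lb\in\Lambda$, $\theta\in\Theta$, $V\in\cV_n$. The trace norm is
denoted by $\|\cdot\|_1$; see \cite{S} for the standard facts about it. Note
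that on $\Lambda$
\begin{equation}\label{why}
b_j=\overline{a_j},\qquad \Re a_j\le0,\qquad
|\sin\pi a_j|^2\le\sin^2\frac\pi{10}+\sinh^2\frac\pi{10}<\frac14 .
\end{equation}

\subsection{Factorization of the Hankel matrices}
Apply \eqref{BO} to $f^{(\de)}$. The function
\[
\phi(z)=e^{V_-(z)-V_+(z)}\prod_j(1-e^{-\de}z/z_j)^{-a_j}(1-e^{-\de}z_j/z)^{b_j}
\]
is analytic off the cuts $z_j[0,e^{-\de}]$ and $z_j[e^\de,\infty)$. Define $g_j$ by
\[
\phi(z_je^x)=(\de-x)^{-a_j}(\de+x)^{b_j}g_j(x).
\]
Then $\ln g_j(x)$ is the sum of $(V_--V_+)(z_je^x)$ and a function which does
not depend on $V$ and is analytic in $x,\de,\lb,\theta$ for
$|x|,|\de|\le\rho_0$. Here $\rho_0>0$ depends only on $\Theta$. Set
$\rho=\rho_0/p$, so that $\de\le\rho/2$. The functions $g_j^{\pm1}$ are $O(1)$
for $|x|\le\rho$. Since $\Re a_j=\Re b_j$, the functions $\phi^{\pm1}$ are
$O(1)$ on the circles $|z|=e^{\pm\rho}$.

In the Cauchy integral for $\phi_l$, push the contour out to $|z|=e^\rho$,
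wrapping it around the cuts. This gives
\begin{equation}\label{cut}
\phi_l=\sum_jz_j^{-l}\,\frac{\sin\pi a_j}\pi\int_\de^\rho
e^{-lx}(x-\de)^{-a_j}(x+\de)^{b_j}g_j(x)\,dx+O(e^{-l\rho}).
\end{equation}
The same formula holds for $\psi_{-l}$, with $z_j,a_j,b_j,g_j(x)$ replaced by
$z_j^{-1},b_j,a_j,1/g_j(-x)$. By \eqref{why},
$|(x-\de)^{-a_j}(x+\de)^{b_j}|\le1$ for $x>\de$.

Let $T_j$ and $\wt T_j$ be the Taylor polynomials of degree $N-1$ of
$g_j(x)/g_j(0)$ and $g_j(0)/g_j(-x)$. Their coefficients of $x^q$ lie in
$\mathcal P_q$ and are $O(p^q)$. By Cauchy's estimates,
$g_j-g_j(0)T_j=O((px)^N)$ for $0\le x\le\rho$, while $T_j=O((px)^N)$ for
$x\ge\rho$. Let us replace $g_j$ by $g_j(0)T_j$ in \eqref{cut}, integrate up to
$\infty$, and drop the error term. For $l>n$ we have $l\rho\ge\rho_0l^\ep$, so
this changes $\phi_l$ by $O(p^Nl^{-N-1})$. Treat $\psi_{-l}$ in the same way,
and call the resulting Hankel matrices $H'$ and $\wt H'$. The entry $\phi_l$
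occurs fewer than $l$ times in $H$, so
\begin{equation}\label{HH}
\|H-H'\|_1+\|\wt H-\wt H'\|_1=O(p^Nn^{1-N})=O(n^{1-\ep N}).
\end{equation}

Now substitute $x\mapsto hx$ in the integrals. Put
\[
w_j=\frac{z_j^nn^{-2\bt_j}}{g_j(0)},\qquad
\mu_j(x)=\frac{\sin\pi a_j}\pi(x-\tau)^{-a_j}(x+\tau)^{b_j}\,\mathbf 1_{x>\tau},
\]
and let $\wt\mu_j$ be $\mu_j$ with $a_j$ and $b_j$ interchanged. Then
$w_j^{\pm1}=O(1)$, because $\bt_j$ is imaginary, and
$|\mu_j|,|\wt\mu_j|\le1/(2\pi)$. Define
$X:L^2(\mathbb R_+;\mathbb C^m)\to\ell^2$ by
\[
(Xv)_l=\sqrt h\sum_j\int_0^\infty e^{-(l+1/2)(i\theta_j+hx)-x/4}\,v_j(x)\,dx .
\]
The definitions of $H'$ and $\wt H'$ then read
\[
H'=XPX^{T},\qquad \wt H'=\overline X\wt PX^*,
\]
where $P$ and $\wt P$ multiply $v_j(x)$ by the uniformly bounded functions
\[
w_j^{-1}\mu_j(x)T_j(hx)e^{-x/2}\qquad\text{and}\qquad
w_j\wt\mu_j(x)\wt T_j(hx)e^{-x/2}.
\]
Summing a geometric series, we find that $X^*X$ has the matrix kernel
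\begin{equation}\label{kernel}
\frac{h\,e^{-(x+y)/4}}{2\sinh\frac12\big(h(x+y)-i(\theta_j-\theta_{j'})\big)}
=e^{-(x+y)/4}\Big[\frac{\de_{jj'}}{x+y}+h\,\kappa_{jj'}\big(h(x+y)\big)\Big],
\end{equation}
where $\kappa_{jj'}$ and all its derivatives, including those in $\theta$, are
bounded on $[0,\infty)\times\Theta$. Each entry of \eqref{kernel} is at most
$1/(x+y)$ in modulus. By Hilbert's inequality the kernel $1/(x+y)$ has norm
$\pi$ on $L^2(\mathbb R_+)$, and so $\|X\|=O(1)$.

Since $\mu_j$ and $\wt\mu_j$ vanish for $x<\tau$, the operators $PX^T$ and
$\wt PX^*$ are Hilbert-Schmidt. Thus $Y=PX^T\overline X\wt PX^*$ is of trace
class, $\|Y\|=O(1)$, and $H'\wt H'=XY$. With $J=YX$ we obtain
\begin{equation}\label{J}
\det(I-H'\wt H')=\det(I-J),\qquad J=w^{-1}\mu A\,w\wt\mu\wt A .
\end{equation}
Here $w,\mu,\wt\mu$ act by componentwise multiplication. The kernel of $\wt A$
is \eqref{kernel} times $\wt T_j(hx)e^{-x/2}$, and that of $A$ is the complex
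conjugate of \eqref{kernel} times $T_j(hx)e^{-x/2}$.

\subsection{Separation of the singularities}
Let $A_0$ have the kernel $\de_{jj'}e^{-(3x+y)/4}/(x+y)$, so that
$\|A_0\|\le\pi$. We claim that, in trace norm,
\begin{equation}\label{A}
A-A_0=\sum_{q=1}^{N-1}h^qA_q+O\big((ph)^N\big),\qquad \|A_q\|_1=O(p^q),
\end{equation}
and likewise for $\wt A-A_0$. Each $A_q$ is a finite linear combination of fixed
trace class operators, with coefficients that lie in $\mathcal P_q$ and depend
smoothly on $\de,\lb,\theta$.

To see this, observe that a kernel $F(x,y)$ which vanishes at $x=\infty$ is the
composition of the kernels $\mathbf 1_{t>x}\,t^{-1/2}(1+t)^{-1}$ and
$-t^{1/2}(1+t)\partial_tF(t,y)$. The first has Hilbert-Schmidt norm $1$, and so
\begin{equation}\label{trace}
\|F\|_1^2\le\int_0^\infty\!\!\int_0^\infty x(1+x)^2|\partial_xF(x,y)|^2\,dx\,dy .
\end{equation}
Apply Taylor's formula to $\kappa_{jj'}$ and multiply out the kernel of $A$.
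Apart from the factor $e^{-(3x+y)/4}$, the coefficient of $h^q$, $1\le q<N$, is
a combination of $x^q/(x+y)$ and monomials in $x,y$. The remainder and its
$x$-derivative are at most $(ph)^N$ times a fixed polynomial in $x,y$. In each
case the integral \eqref{trace} converges, since $x/(x+y)^2$ is integrable near
the origin. This proves \eqref{A}.

Because $A_0$ is diagonal in $j$, it commutes with $w$. Therefore
\[
J=J_0+Q,\qquad J_0=\mu A_0\wt\mu A_0,\qquad \|J_0\|\le\tfrac14,\qquad
\|Q\|_1=O(ph)=O(n^{-\ep}).
\]
The operator $J_0$ is a direct sum over $j$. Its $j$th summand is a product of
two Hilbert-Schmidt operators and {\it depends only on $a_j$, $b_j$ and $\tau$}.
Accordingly we may write
\[
\det(I-J)=\Phi_n(\tau)\prod_j\Delta(a_j,b_j;\tau),
\]
where the product is $\det(I-J_0)$ and
\[
\Phi_n(\tau)=\det\big(I-(I-J_0)^{-1}Q\big)=1+O(n^{-\ep}).
\]
Furthermore, $(I-H'\wt H')^{-1}=I+X(I-J)^{-1}Y$ is uniformly bounded, as are
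$H'$ and $\wt H'$. Hence \eqref{HH} and \eqref{J} give
\begin{equation}\label{sep}
\det(I-H\wt H)=\big(1+O(n^{1-\ep N})\big)\,\Phi_n(\tau)
\prod_j\Delta(a_j,b_j;\tau).
\end{equation}

\subsection{Removal of the regularization. Proof of Proposition \ref{local}}
Keep $n,\lb,\theta,V$ fixed and let $\tau\to0$. By dominated convergence,
$D_n(f^{(\de)})\to D_n(f)$. The functions $\mu_j,\wt\mu_j$ converge pointwise
and boundedly. So $\mu$, $\wt\mu$, $(I-J_0)^{-1}$ and their adjoints converge
strongly. The numbers $w_j$ converge, and each term of $Q$ contains one of the
factors $A-A_0$, $\wt A-A_0$, which converge in trace norm. It follows that
$(I-J_0)^{-1}Q$ converges in trace norm to the same expression at $\tau=0$.
Thus $\Phi_n(\tau)\to\Phi_n(0)$.

For $L=\ln f^{(\de)}$ and $l\ge1$ we have
\[
L_l=V_l-\frac{e^{-l\de}}l\sum_ja_jz_j^{-l},\qquad
L_{-l}=V_{-l}-\frac{e^{-l\de}}l\sum_jb_jz_j^{l}.
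\]
Summing the logarithmic series, we see that the prefactor in \eqref{BO} is
asymptotic, as $\tau\to0$, to
\[
(1-e^{-2\de})^{-\si}E\sim n^{\si}E\prod_j(2\tau)^{-a_jb_j}.
\]
So \eqref{BO} and \eqref{sep} show that, for $\tau$ small enough (depending on
$n,\lb,\theta,V$),
\begin{equation}\label{almost}
n^{-\si}D_n(f^{(\de)})=\big(1+O(n^{1-\ep N})\big)\,E\,\Phi_n(\tau)
\prod_j(2\tau)^{-a_jb_j}\Delta(a_j,b_j;\tau).
\end{equation}

First take $m=1$, $z_1=1$, $V=0$, so that $E=1$. The function
$(2\tau)^{-ab}\Delta(a,b;\tau)$ does not depend on $n$. By \eqref{almost} it
stays bounded as $\tau\to0$, and its limit points differ from $n^{-ab}D_n(f)$ by
a factor which tends to $1$ as $n\to\infty$. In view of \eqref{pure},
\[
\lim_{\tau\to0}(2\tau)^{-ab}\Delta(a,b;\tau)=\frac{G(1+a)G(1+b)}{G(1+a+b)} .
\]
Returning to the general case and letting $\tau\to0$ in \eqref{almost}, we get
\[
n^{-\si}D_n(f)=E\,\cG\,\Phi_n(0)+O(n^{1-\ep N}).
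\]

It remains to insert \eqref{A}, and its analogue for $\wt A$, into
\[
\Phi_n(0)=\exp\Big(-\sum_{r\ge1}\frac1r\operatorname{tr}
\big[(I-J_0)^{-1}Q\big]^r\Big)
\]
and to collect the powers $h^q$, $q<N$, treating the $w_j$ as parameters. The
remainder is $O((ph)^N)=O(n^{-\ep N})$. At $\tau=0$ the operators $\mu$,
$\wt\mu$, $J_0$ depend on $\lb$ alone. By \eqref{J}, the coefficient of $h^q$ is
therefore a polynomial in the ratios $w_{j'}/w_j$, that is, a finite sum
\[
\sum_{k\in\cL}\pi_{k,q}\prod_jw_j^{k_j},\qquad
\pi_{k,q}\in\mathcal P_q,\qquad \pi_{0,0}=1 .
\]
The coefficients of the polynomials $\pi_{k,q}$, and all their
$\theta$-derivatives, are bounded on $\Lambda\times\Theta$. This is
\eqref{smallexp}, with $c_{k,q}=E\,\cG\,\pi_{k,q}\prod_jg_j(0)^{-k_j}$ and $g_j$
taken at $\de=0$. \qed

\section{Arbitrary exponents. Proof of Theorems \ref{full} and \ref{main}}
\label{general}

\subsection{Averaging over the positions of the singularities}
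Let $\Theta$ have center $\theta$ and radius $r_0$. Fix a trigonometric
polynomial $V$ with $V_0=0$. With a suitable $M$, it belongs to $\cV_n$ for all
large $n$. Choose a Schwartz function $\chi$ on $\mathbb R^m$ whose Fourier
transform $\widehat\chi(y)=\int\chi(t)e^{it\cdot y}dt$ has compact support and
equals $1$ near $0$. For a function $F(\theta')$ on $\Theta$ put
\[
\langle F\rangle_n=\int_{|t|\le r_0\sqrt n}F(\theta+t/\sqrt n)\,\chi(t)\,dt .
\]
If $F$ is smooth and $k\in\mathbb Z^m$, then for every $B$
\begin{equation}\label{avg}
\big\langle e^{ink\cdot\theta'}F(\theta')\big\rangle_n
=\de_{k0}F(\theta)+O(n^{-B}),
\end{equation}
with a constant controlled by finitely many derivatives of $F$. Indeed, within
this error we may replace $F$ by a Taylor polynomial at $\theta$ and integrate
over all of $\mathbb R^m$. The integrals that result are derivatives of
$\widehat\chi$ at the point $k\sqrt n$. For large $n$ they all vanish, except
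for $\widehat\chi(0)=1$.

Consider the averaged determinant
\[
F_n(\lb)=n^{-\si(\lb)}\big\langle D_n(\lb,\theta')\big\rangle_n .
\]
It is holomorphic in $\Omega$, and it is polynomially bounded on compact sets by
Lemma \ref{bound}. Let $\lb\in\Lambda$ and $k\in\cL$. By \eqref{period},
\[
F_n(\lb+k)=n^{-\si(\lb+k)}
\big\langle e^{-ink\cdot\theta'}D_n(\lb,\theta')\big\rangle_n .
\]
Insert \eqref{smallexp} with arbitrarily large $N$, and use \eqref{avg} together
with
\begin{equation}\label{shift}
\si(\lb+k)=\si(\lb)-2k\cdot\bt-|k|^2 .
\end{equation}
We find that, uniformly on $\Lambda$,
\begin{equation}\label{modes}
F_n(\lb+k)\sim\sum_{q\ge0}c_{k,q}(\lb)\,n^{|k|^2-q}.
\end{equation}

For $k=0$ this is the hypothesis of Lemma \ref{cont}. Hence the functions
$c_q=c_{0,q}$ extend holomorphically to $\Omega$, with $c_0=E\cG$, and
$F_n\sim\sum_qc_qn^{-q}$ {\it everywhere in $\Omega$}. At the point $\lb+k$ we
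now have two asymptotic expansions of the same sequence, this one and
\eqref{modes}. Their coefficients must agree. So, for $\lb\in\Lambda$,
\begin{equation}\label{identify}
c_{k,q}(\lb)=
\begin{cases}
c_{q-|k|^2}(\lb+k),& q\ge|k|^2,\\
0,& q<|k|^2 .
\end{cases}
\end{equation}

\subsection{Trigonometric polynomials $V$. Proof of Theorem \ref{full}}
We first bound $c_q$. By Hermite interpolation, the numbers $u_{jr}$, $r\le q$,
take arbitrary values as $V$ runs over the trigonometric polynomials with
$V_0=0$. So there are finitely many such $V^{(i)}$, and polynomials
$\ell_i\in\mathcal P_q$, such that $\pi(V)=\sum_i\ell_i(V)\pi(V^{(i)})$ for
every $\pi\in\mathcal P_q$. By Proposition \ref{local},
\begin{equation}\label{interp}
\frac{c_q(\lb;V)}{E(\lb;V)}
=\sum_i\ell_i(V)\,\frac{c_q(\lb;V^{(i)})}{E(\lb;V^{(i)})}
\end{equation}
for $\lb\in\Lambda$, and hence for all $\lb\in\Omega$. Thus $c_q=O(p^q)$,
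uniformly for $V\in\cV_n$ and $\lb$ in compact sets.

Let $Z_{n,N}(\lb)$ be the difference between $D_n(f)$ and the sum in
\eqref{expansion}. It is holomorphic in $\Omega$. Take $K'\supset\Lambda$ and
$\omega$ from Lemma \ref{two}. For all $k\in\cL$,
\begin{equation}\label{plus}
\Re\si(\lb+k)\le\si_+(\lb):=\sum_j\big[(\Re\al_j)^2+(\Im\bt_j)^2\big].
\end{equation}
This, the bound on $c_q$, and Lemma \ref{bound} show that $Z_{n,N}=O(n^\nu)$ on
$K'$, with an exponent $\nu$ {\it that does not depend on $N$}. We may assume
that $\nu\ge1+\si$ on $\Lambda$. By \eqref{smallexp}, \eqref{shift} and
\eqref{identify}, we then have $Z_{n,N}=O(n^{\nu-\ep N})$ on $\Lambda$. Both
estimates are uniform for $V\in\cV_n$. Lemma \ref{two} gives
\[
\|Z_{n,N}\|_K=O(n^{\nu-\omega\ep N}),
\]
which is $O(n^{-B})$ when $N$ is large. \qed

\subsection{General $V$. Proof of Theorem \ref{main}}\label{smooth}
We may assume that $V_0=0$. Choose $\ep$ so that $(1-\ep)s>s_0$, and take
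$M\ge\sum|lV_l|$; this sum is finite because $s>1$. Let $\wt V\in\cV_n$ be the
part of the Fourier series of $V$ with $|l|\le p$, and let $\wt f$ be the
corresponding symbol. Then $\sum_{|l|>p}|V_l|=O(p^{-s})$. In particular,
replacing $V$ by $\wt V$ changes $E(\lb+k)$ by a factor $1+O(p^{-s})$.

Apply \eqref{expansion} to $\wt f$, with $B>-\si_*$. The terms with $q\ge1$ are
$O(n^{\si_*-\ep})$. The finitely many terms with $q=0$ and $k\notin\cM$ have
$\Re\si(\lb+k)<\si_*$. Hence $D_n(\wt f)$ is given by the right-hand side of
\eqref{BT0}.

The function $|\wt f|$ is itself a symbol \eqref{symbol}, with the data
$\Re\wt V\in\cV_n$, $\Re\al$, $i\Im\bt$. So $D_n(|\wt f|)=O(n^{\si_+})$ by
\eqref{expansion} and \eqref{plus}. Since $np^{-s}\to0$ and
$\si_+=\si_*+s_0-1$, formula \eqref{Heine} yields
\[
|D_n(f)-D_n(\wt f)|\le\big(e^{cnp^{-s}}-1\big)D_n(|\wt f|)
=O\big(n^{\si_*+s_0-(1-\ep)s}\big).
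\]
This proves \eqref{BT0}. If $\cM$ is non-degenerate, the modulus of each term of
the sum in \eqref{BT0} is a positive constant times $e^{n\Re V_0}n^{\si_*}$, and
\eqref{BT} follows. \qed

\begin{remark}
If $V\in C^\infty$ and $V_0=0$, the truncation changes $D_n(f)$, $E$ and the
$u_{jr}$ by less than any power of $1/n$. The complete expansion
\eqref{expansion} therefore holds for such $V$ as well, with $c_q$ defined by
\eqref{interp}.
\end{remark}

\end{document}
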